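\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\eps}{\varepsilon}

\title{The worst-case tail of a sum of independent random variables under Bernstein's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large $\PP(S_n>x\sigma)$ can be when $S_n$ is a sum of independent centered random variables with variance $\sigma^2$, satisfying Bernstein's condition with parameter $\eps$. Let $e^{-\hx^2/2}$ be Bennett's bound. As $\eps/\sigma\to0$, the supremum is equivalent to $(1-\Phi(\hx))(1+2x\eps/\sigma)^{-1/4}$, uniformly over all $x\ge0$, and the uniform relative error has exact order $1/\log(\sigma/\eps)$. For arbitrary $\eps/\sigma$ and $x$ we find the supremum up to an absolute constant. In particular, Bennett's bound can always be replaced by $C(1-\Phi(\hx))$. We also extend the large deviation equality of Fan, Grama and Liu (2015) from $x<\sigma/(12\eps)$ to the optimal range $x<\sigma/(4\eps)$.
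\end{abstract}

\section{Introduction}

Consider independent centered random variables $\xi_1,\dots,\xi_n$, and write $S_n=\sum_{i=1}^n\xi_i$ and $\sigma^2=\sum_{i=1}^n\E[\xi_i^2]>0$. Bernstein's condition with parameter $\eps>0$ reads
\begin{equation}\label{B}
|\E[\xi_i^k]|\le\tfrac12k!\,\eps^{k-2}\E[\xi_i^2],\qquad k\ge3,\quad 1\le i\le n.
\end{equation}
Put $r=\eps/\sigma$. Under \eqref{B}, the inequality of Bernstein \cite{B46} and Bennett \cite{Be62} gives, for $x\ge0$,
\begin{equation}\label{Ben}
\PP(S_n>x\sigma)\le H(x):=\inf_{\mu\ge0}\E[e^{\mu(S_n-x\sigma)}]\le e^{-\hx^2/2},\qquad \hx=\frac{2x}{1+\sqrt{1+2xr}}.
\end{equation}
Let $\Phi$ be the standard normal distribution function and $M(x)=(1-\Phi(x))e^{x^2/2}$. The expansions of Cram\'er \cite{Cr} and Bahadur and Rao \cite{BR} indicate that \eqref{Ben} lacks a factor comparable to $M(x)$.

For bounded summands, Talagrand \cite{Ta} supplied such a factor when $x$ is at most a small multiple of $\sigma$; see \cite{FGLb} for a two-sided version. For summands bounded from above, Bentkus \cite{Bent} and Pinelis \cite{Pi} covered every $x$ by comparing $S_n$ with an extremal law. Kuchibhotla \cite{Ku} gives recent martingale versions.

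For unbounded summands, the closest work is that of Fan, Grama and Liu \cite{FGL}. They proved under \eqref{B} that, for $\delta\in(0,1]$ and $x\ge0$,
\begin{equation}\label{F1}
\PP(S_n>x\sigma)\le\big(1-\Phi(\widetilde x)\big)\big[1+C_\delta(1+\widetilde x)r\big],\qquad \widetilde x=\frac{2x}{1+\sqrt{1+2(1+\delta)xr}},
\end{equation}
and that $\delta=0$ is allowed when $xr\le\alpha<1/3$, with a constant depending on $\alpha$. They also obtained the equality
\begin{equation}\label{F2}
\PP(S_n>x\sigma)=H(x)\big[M(x)+\theta\,c(xr)\,r\big],\qquad 0\le xr<\tfrac1{12},
\end{equation}
where $|\theta|\le1$ and $c(\cdot)$ is an explicit function that blows up at $1/12$. A related expansion in a smaller zone is due to Sakhanenko \cite{Sa}, and nonuniform Berry--Esseen bounds for martingales are given in \cite{FGLm}. In these results the correction to $1-\Phi(\hx)$ is $1+o(1)$ only when $xr\to0$.

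The purpose of this paper is to find the best possible bound for all $x\ge0$, and the largest range in which an equality like \eqref{F2} holds.

As in \cite{Cr,Ta,FGL}, we pass to a conjugate measure. The usual next step, the Berry--Esseen theorem, is too crude once $xr$ is not small. We use the following observation instead. A sum that nearly attains Bernstein's bound on the moment generating function nearly saturates many moment constraints, and this prevents it from being close to a coarse lattice. So either the exponential factor improves or the conjugate characteristic function is small. Lemmas \ref{low} and \ref{high} quantify this alternative.

Section \ref{s2} states the results and Section \ref{s3} relates them to earlier bounds. Section \ref{s4} collects lemmas, and Sections \ref{s5}--\ref{s7} contain the proofs of the theorems.

\section{Main results}\label{s2}

From now on we assume only that all moments are finite and that
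\begin{equation}\label{A}
\sum_{i=1}^n\E[\xi_i^k]\le\tfrac12k!\,\eps^{k-2}\sigma^2,\qquad k\ge3,
\end{equation}
which is weaker than \eqref{B}. The letters $C,c$ denote positive absolute constants that may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$, and $\wedge,\vee$ for minimum and maximum. Define
\[
P^*(x,r)=\sup\PP(S_n>x\sigma),
\]
where the supremum is over all $n$ and all independent centered sequences satisfying \eqref{A} with $\eps/\sigma=r$. Our lower bounds use only i.i.d.\ summands with $\E|\xi_i|^k\le\frac12k!\,\eps^{k-2}\E[\xi_i^2]$. Hence all the results remain true if $P^*$ is defined through \eqref{B}. Set
\[
G(x,r)=\frac{1-\Phi(\hx)}{(1+2xr)^{1/4}},\qquad \rho(x,r)=(1+x)r\wedge\frac1{\log(2/r)}.
\]

\begin{theorem}\label{T1}
For all $0<r\le1$ and $x\ge0$,
\begin{equation}\label{main}
\big(c\vee(1-Cr)\big)\,G(x,r)\le P^*(x,r)\le\big(1+C\rho(x,r)\big)\,G(x,r).
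\end{equation}
In particular, $P^*(x,r)/G(x,r)\to1$ as $r\to0$, uniformly in $x\ge0$.
\end{theorem}

The logarithm in the remainder is caused by lattice laws and cannot be removed.

\begin{theorem}\label{T2}
For all sufficiently small $r$,
\[
\sup_{x\ge0}\frac{P^*(x,r)}{G(x,r)}-1\asymp\frac1{\log(1/r)}.
\]
\end{theorem}

When $\eps$ exceeds $\sigma$, the factor $(1+2xr)^{-1/4}$ must be replaced by a different one.

\begin{theorem}\label{T3}
For all $r\ge1$ and $x\ge0$, we have $P^*(x,r)\asymp(1-\Phi(\hx))F(x,r)$, where
\[
F(x,r)=\begin{cases}(1+x^2)^{-1},&0\le x<r,\\ x/r^3,&r\le x<r^3,\\ (r^3/x)^{1/4},&x\ge r^3.\end{cases}
\]
\end{theorem}

Together, Theorems \ref{T1} and \ref{T3} give the order of $P^*$ for all values of both parameters. They also yield two inequalities free of any restriction.

\begin{corollary}\label{Co}
For all $\eps,\sigma>0$ and $x,y\ge0$,
\begin{gather}
\PP(S_n>x\sigma)\le\big(1-\Phi(\hx)\big)\big[1+C\big(1\wedge(1+x)r\big)\big],\label{univ}\\
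\PP\big(S_n>\sigma y+\tfrac12\eps y^2+C\eps\big)\le1-\Phi(y).\label{quant}
\end{gather}
\end{corollary}

By the lower bound in \eqref{main}, neither the coefficient of $\sigma y$ nor that of $\eps y^2$ in \eqref{quant} can be decreased. Our last theorem is the optimal form of \eqref{F2}.

\begin{theorem}\label{T4}
For all $0\le x<\sigma/(4\eps)$,
\begin{equation}\label{eq}
\PP(S_n>x\sigma)=H(x)\Big[M(x)+\frac{\theta\,Cr}{\sqrt{1-4xr}}\Big],\qquad|\theta|\le1.
\end{equation}
Even for i.i.d.\ summands satisfying \eqref{B}, the remainder is not uniformly $O(r)$ on the whole range $xr<1/4$, and its rate of growth $(1-4xr)^{-1/2}$ is optimal.
\end{theorem}

\section{Some comparisons}\label{s3}

\subsection{Comparison with the bounds of Bennett and of Fan, Grama and Liu}

Inequality \eqref{univ} implies \eqref{F1} with $\delta=0$, with an absolute constant and for every $x$. For fixed $xr>0$ and $\delta>0$, the bound \eqref{F1} exceeds $P^*$ by a factor that is exponentially large in $r^{-2}$. For $r\le1$, Bennett's bound exceeds $P^*$ by a factor of order $(1+\hx)(1+xr)^{1/4}$. Thus, for large $xr$, the true missing factor is even smaller than $M(\hx)$.

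Our constants are not computed, whereas those of \cite{FGL} are explicit. Moreover, $P^*$ is a supremum over $n$. For a fixed $n$, the $n$-dependent bound in \cite[Theorem 2.2]{FGL} can be smaller.

\subsection{Comparison with inequalities of Bentkus--Pinelis type}

Let $Z$ be the centered compound Poisson variable with intensity $\sigma^2/(2\eps^2)$ and exponential jumps of mean $\eps$. Its cumulant function is exactly Bernstein's bound $\sigma^2\mu^2/(2(1-\eps\mu))$. This fact is recorded by Khribch and Ch\'erief-Abdellatif \cite{KC}, who credit it to Power and who find sharp convex-order comparisons of sub-gamma variables with the Laplace law. For exact exponential bounds over classes of independent summands, see Pinelis and Utev \cite{PU}.

By \eqref{Z} below, Theorem \ref{T1} gives
\[
\PP(S_n>t)\le\Big(1+\frac{C}{\log(2\sigma/\eps)}\Big)\PP(Z>t),\qquad t\ge0,\quad\eps\le\sigma.
\]
This is an analogue for unbounded summands of the comparisons in \cite{Bent,Pi}. There the constants are $e^2/2$ and $2e^3/9$, and the tail is replaced by its log-concave majorant. Here the constant tends to $1$.

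\section{Auxiliary results}\label{s4}

By scaling we take $\eps=1$, so that $r=1/\sigma$. Given $x\ge0$, put
\[
v=\sigma^2,\quad t=x\sigma,\quad L=\sqrt{1+2xr},\quad\lambda=1-\frac1L,\quad s=\sigma L^{3/2},\quad\Psi_*(z)=\frac{vz^2}{2(1-z)}.
\]
Direct computation gives
\begin{equation}\label{id}
\begin{gathered}
\hx=\sigma(L-1),\qquad t=\sigma\hx+\tfrac12\hx^2=\tfrac v2(L^2-1),\qquad\lambda s=\hx\sqrt L,\\
\Psi_*'(\lambda)=t,\qquad\Psi_*''(\lambda)=s^2,\qquad\lambda t-\Psi_*(\lambda)=\tfrac12\hx^2.
\end{gathered}
\end{equation}
Let $\nu$ be the sum of the laws of the $\xi_j$, and let $m_j(z)=\E[e^{z\xi_j}]$. The even moments in \eqref{A} show that $m_j$ is analytic for $|\Re z|<1$. For $|z|<1$,
\begin{equation}\label{psi}
\psi(z):=\sum_j(m_j(z)-1)=\Psi_*(z)-D(z),\qquad D(z)=\sum_{k\ge3}d_kz^k,\qquad d_k=\frac v2-\frac1{k!}\int y^k\,d\nu\ge0.
\end{equation}
Let $\Psi_n=\sum_j\log m_j$, and let $d\PP_\mu=e^{\mu S_n-\Psi_n(\mu)}d\PP$ be the conjugate measure, with expectation $\E_\mu$. The $\xi_j$ remain independent under $\PP_\mu$, and
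\begin{equation}\label{tilt}
\PP(S_n>t)=e^{-\mu t+\Psi_n(\mu)}\,\E_\mu\big[e^{-\mu(S_n-t)};\,S_n>t\big].
\end{equation}
The \emph{deficit} is $\Delta=\Psi_*(\lambda)-\Psi_n(\lambda)$. With $w_j=m_j(\lambda)-1\ge0$, we have
\begin{equation}\label{def}
\Delta=D(\lambda)+\sum_j\big(w_j-\log(1+w_j)\big)\ge D(\lambda)+\frac14\sum_jw_j\wedge w_j^2.
\end{equation}

\begin{lemma}\label{basic}
For $0\le\mu<1$, we have $\Psi_n'(\mu)\le\Psi_*'(\mu)$ and
\[
|\Psi_n'''(\mu)|\le8\sum_j\E_\mu|\xi_j|^3\le Cv(1-\mu)^{-4}.
\]
For $0<a\le\lambda/2$, we have $|\Psi_n''(\lambda)-s^2|\le C(\Delta a^{-2}+avL^4)$.
\end{lemma}

\begin{proof}
We have $m_j\ge1$ and $m_j'\ge0$ on $[0,1)$, and each derivative of $\psi$ is at most that of $\Psi_*$ there. Hence $\Psi_n'\le\psi'\le\Psi_*'$. By the Cauchy--Schwarz inequality,
\[
\sum_j\E_\mu|\xi_j|^3\le\big(\psi''(\mu)\psi^{(4)}(\mu)\big)^{1/2}\le\sqrt{12}\,v(1-\mu)^{-4}.
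\]
On $[0,\lambda]$, the function $\Psi_*-\Psi_n$ increases from $0$ to $\Delta$, and its third derivative is $O(vL^4)$. Its second difference at $\lambda-2a,\lambda-a,\lambda$ gives the last claim.
\end{proof}

The next lemma is \eqref{F2} in a small zone. We repeat the argument of \cite{FGL}, since \eqref{A} is weaker than \eqref{B}.

\begin{lemma}\label{cramer}
There is an absolute constant $c_0>0$ such that $\PP(S_n>t)=H(x)[M(x)+O(r)]$ for $xr\le c_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, $\Psi_n''(\mu)=v(1+O(\mu))$ on $[0,1/2]$. For small $c_0$, the equation $\Psi_n'(\mu)=t$ therefore has a root $\mu=xr(1+O(xr))$, and $H(x)$ is attained at this root. By the Berry--Esseen theorem, the expectation in \eqref{tilt} equals $M(\mu\sqrt{\Psi_n''(\mu)})+O(r)$. It remains to use $\mu\sqrt{\Psi_n''(\mu)}=x(1+O(xr))$ and $|M'(y)|\le C(1+y)^{-2}$.
\end{proof}

In the next four lemmas $\lambda>0$. Let $f_j(u)=\E_\lambda[e^{iu\xi_j}]$, and let $\xi_j'$ be an independent copy of $\xi_j$ under $\PP_\lambda$. Define
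\[
q(u)=\frac12\sum_j\big(1-|f_j(u)|^2\big)=\frac12\sum_j\E_\lambda\big[1-\cos u(\xi_j-\xi_j')\big],\qquad Q(u)=q(u)+\Delta.
\]
Then
\begin{equation}\label{fQ}
e^{-\Delta}\big|\E_\lambda[e^{iuS_n}]\big|\le e^{-Q(u)},\qquad Q(u-u')\le2Q(u)+2Q(u').
\end{equation}
We bound $Q$ from below through $p_\mu(u)=\int(1-\cos uy)e^{\mu y}\,d\nu(y)$, which is linear in $\nu$.

\begin{lemma}\label{lin}
With $\omega=1+u^2/\lambda^2$, we have $p_\lambda(u)\le q(u)+16\,\omega^2\Delta$.
\end{lemma}

\begin{proof}
Let $z=\lambda+iu$. Taylor's formula with integral remainder gives $|e^{zy}-1-zy|\le\omega(e^{\lambda y}-1-\lambda y)$ for real $y$. Hence $|m_j(z)-1|\le\omega w_j$, and so $|1-f_j|\le2\omega(1\wedge w_j)$. Now
\[
p_\lambda=\sum_j(1+w_j)\,\Re(1-f_j),\qquad\Re(1-f_j)=\tfrac12(1-|f_j|^2)+\tfrac12|1-f_j|^2.
\]
Therefore $p_\lambda\le q+4\omega^2\sum_jw_j\wedge w_j^2$, and \eqref{def} applies.
\end{proof}

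\begin{lemma}\label{low}
If $\lambda\ge1/2$ and $|u|\le1/4$, then $Q(u)\ge cv\min\{L^3u^2,\,L,\,u^{-2}\}$.
\end{lemma}

\begin{proof}
Let $\mu=\sqrt{\lambda^2-u^2}$ and $a=1-\mu$. The point $z=\mu+iu$ has modulus $\lambda$. As $d_k\ge0$, both $D(\mu)$ and $|D(z)|$ are at most $D(\lambda)\le\Delta$. By \eqref{psi},
\[
p_\mu(u)=\Re\big(\psi(\mu)-\psi(z)\big)\ge\frac v2\,\frac{u^2}{a(a^2+u^2)}-2\Delta.
\]
Since $p_\mu$ is convex in $\mu$ and $p_0(u)\le vu^2/2$,
\[
p_\mu(u)\le p_\lambda(u)+(1-\mu/\lambda)\,p_0(u)\le p_\lambda(u)+vu^2/8.
\]
Moreover, $a\le L^{-1}+2u^2\le5/8$, so $a(a^2+u^2)\le1$. It follows that
\[
p_\lambda(u)+2\Delta\ge\frac{3v}8\,\frac{u^2}{a(a^2+u^2)}\ge cv\,(1\wedge L^2u^2)(L\wedge u^{-2}).
\]
Lemma \ref{lin} completes the proof.
\end{proof}

\begin{lemma}\label{high}
For all real $u$, we have $Q(u)\ge v\,(1\wedge u^2)\,(\lambda/2)^{C(1+|u|)}$.
\end{lemma}

\begin{proof}
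Let $u\ne0$ and $a=1/(1+|u|)$. We use the Laguerre polynomials (see \cite[Section 5.1]{Sz})
\[
\ell_K^{(\alpha)}(y)=\sum_{j=0}^K\binom{K+\alpha}{K-j}\frac{(-y)^j}{j!}.
\]
They are orthogonal for the weight $y^\alpha e^{-y}$ on $(0,\infty)$, have squared norms $(K+\alpha)!/K!$, and satisfy $\ell_K^{(\alpha+1)}=\sum_{j\le K}\ell_j^{(\alpha)}$. Put
\[
R(y)=y^3(a-y)\,\ell_K^{(5)}(y)^2=\sum_{k=3}^{2K+4}R_ky^k.
\]
Then $|R_k|\le C^K/k!$, and
\[
\int_0^\infty R(y)e^{-y}dy=a\sum_{j=0}^K(K-j+1)^2\frac{(j+3)!}{j!}-\sum_{j=0}^K\frac{(j+4)!}{j!}\ge caK^6-(K+4)^5.
\]
Take $K=\lceil C/a\rceil$ with $C$ so large that this integral is at least $2$. By \eqref{psi} and \eqref{def},
\[
\int R\,d\nu=\frac v2\int_0^\infty R(y)e^{-y}dy-\sum_kR_k\,k!\,d_k\ge v-C^K\lambda^{-2K-4}\Delta.
\]
On the other hand, $R\le0$ outside $(0,a)$. On $(0,a)$ we have $R(y)\le C^Ky^2\le3C^Ku^{-2}(1-\cos uy)$. Thus $\int R\,d\nu\le3C^Ku^{-2}p_\lambda(u)$. Lemma \ref{lin}, with $\omega\le K^2/\lambda^2$, now gives $v(1\wedge u^2)\le C^K\lambda^{-2K-4}Q(u)$.
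\end{proof}

The characteristic function may have peaks away from the origin. We count them by a level-set argument in the manner of Hal\'asz \cite{Ha}.

\begin{lemma}\label{peaks}
There is an absolute constant $c_1>0$ such that, if $\lambda\ge1/2$ and $I$ is an interval of length at most $(1\wedge\sigma)/4$, then
\begin{equation}\label{pk1}
\int_Ie^{-Q(u)/2}\,\mathbf 1_{\{Q(u)<c_1vL\}}\,du\le C/s.
\end{equation}
If $\sigma\ge1$, then for every $\lambda\in(0,1)$ and $U>0$,
\begin{equation}\label{pk2}
\int_{-U}^Ue^{-Q(u)/2}du\le C(1+U)L^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<k<c_1vL$, and let $u,u'\in I$ satisfy $Q(u),Q(u')\le k$. Then $Q(u-u')\le4k$ by \eqref{fQ}. For small $c_1$, Lemma \ref{low} forces
\[
|u-u'|\le C\sqrt k/s\qquad\text{or}\qquad|u-u'|\ge c\sigma/\sqrt k.
\]
Cut $I$ into at most $1+C\sqrt k$ intervals shorter than $c\sigma/\sqrt k$. Each meets $\{Q\le k\}$ in a set of diameter at most $C\sqrt k/s$. So $I\cap\{Q\le k\}$ has measure at most $C(1+k)/s$. Integration against $e^{-k/2}dk$ yields \eqref{pk1}.

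Inequality \eqref{pk2} is trivial for $\lambda<1/2$, where $L<2$. Otherwise it follows from \eqref{pk1} and $e^{-c_1vL/2}\le CL^{-3/2}$.
\end{proof}

\begin{lemma}\label{selberg}
Let $\tau$ be a finite positive measure on $\mathbb R$, with $\widehat\tau(u)=\int e^{iuy}d\tau(y)$. For $\lambda,U>0$,
\[
\int_{[t,\infty)}e^{-\lambda(y-t)}d\tau(y)\le\Big(\frac1{2\pi\lambda}+\frac1U\Big)\int_{-U}^U|\widehat\tau(u)|\,du.
\]
\end{lemma}

\begin{proof}
By a theorem of Selberg (see \cite{Va}), the indicator of an interval of length $a$ has a continuous majorant with integral $a+2\pi/U$ and Fourier transform supported in $[-U,U]$. Fourier inversion gives $\tau([t,t+a])\le(\frac a{2\pi}+\frac1U)\int_{-U}^U|\widehat\tau|$. Integrate this against $\lambda e^{-\lambda a}da$.
\end{proof}

The following lemma provides examples.

\begin{lemma}\label{limit}
Let $\gamma$ be a finite measure on $(0,\infty)$ with $\int y^kd\gamma\le\frac12k!\,v$ for all $k\ge2$. Let $W_\gamma$ be the sum of a centered compound Poisson variable with L\'evy measure $\gamma$ and an independent centered normal variable with variance $v-\int y^2d\gamma$. Then $P^*(x,r)\ge\PP(W_\gamma>t)$.
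\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$. For large $n$, let $Y$ have law $\theta\gamma/n$ on $(0,\infty)$, with the remaining mass at $0$. Let $\xi=Y-\E Y+\zeta$, where $\zeta$ is an independent symmetric two-point variable chosen so that $\E[\xi^2]=v/n$. Then $|\xi|\le Y+\beta$ for a constant $\beta$ with $\E Y\le\beta=O(n^{-1/2})$. For large $n$ and all $k\ge3$, the binomial formula gives
\[
\E|\xi|^k\le(k+1)\beta^3+\frac{\theta v}{2n}\,k!\,e^\beta\le\frac{v}{2n}\,k!.
\]
The sum of $n$ independent copies of $\xi$ converges in law to $W_{\theta\gamma}$, which converges in law to $W_\gamma$ as $\theta\to1$. The claim follows because $(t,\infty)$ is open.
\end{proof}

The last lemma is needed only for Theorem \ref{T4}.

\begin{lemma}\label{stab}
Let $\xi$ be centered with $\E[\xi^4]<\infty$, and let $\mu\ge\lambda_0>0$ satisfy $\E[|\xi|e^{\mu\xi}]<\infty$. Denote by $\E_\mu$ the conjugate expectation, and put $\Sigma=\inf_b\E_\mu[1\wedge\mu^2(\xi-b)^2]$. Then
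\[
\E[36\xi^2-\xi^4]\le96\,\E_\mu[\xi]+C\Sigma,
\]
where $C$ depends only on $\lambda_0$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\lambda_0$. Let $\varphi(y)=36y^2-y^4+96|y|\mathbf 1_{\{y\le-8\}}$, so that $\varphi\le324$. Since $\E_\mu[\xi]\ge0$, we may assume that $\Sigma$ is smaller than a suitable constant.

For $0\le\beta\le4$, put $g_\beta(y)=\varphi(y)-96\beta-(36\beta-\beta^3-96)y$. Then
\[
g_\beta(y)=-(\beta-y)\big[96+36y-y(y^2+\beta y+\beta^2)\big]+96|y|\mathbf 1_{\{y\le-8\}}.
\]
The bracket is at least $\frac34(y+4)^2(8-y)$ for $y\le0$, and at least $96-12y$ for $0\le y\le\beta$. Hence $g_\beta\le0$ on $(-\infty,\beta]$.

Let $b$ attain the infimum defining $\Sigma$, and let $B=\{|\xi-b|<1/\mu\}$. Then
\[
\Sigma=\mu^2\E_\mu[(\xi-b)^2;B]+\PP_\mu(B^c),\qquad\E_\mu[\xi-b;B]=0,
\]
the second identity because $b$ must also minimize $b'\mapsto\E_\mu[(\xi-b')^2;B]$. Write $d\PP=\vartheta e^{-\mu(\xi-b)}d\PP_\mu$. From $1\ge\PP(B)\ge\vartheta(1-\Sigma)/e$ we get $\vartheta\le2e$. Using $|e^{-y}-1|\le2|y|$ for $|y|\le1$, and $ye^{-y}\le1$, we obtain
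\begin{equation}\label{three}
\big|\E[\xi-b;B]\big|+\E[(\xi-b)^2;B]+\E[\xi-b;\,\xi\ge b+1/\mu]\le C\Sigma.
\end{equation}
In particular, $-b=\E[\xi-b]\le C\Sigma\le1$.

Take $\beta=(b\vee0)\wedge4$. We claim that
\begin{equation}\label{st1}
\E[\varphi(\xi)]\le96\beta+C\Sigma.
\end{equation}
This is trivial if $b\ge4$. If $-1\le b<4$, use the bounds $g_\beta(y)\le g_\beta'(b)(y-b)+C(y-b)^2$ on $B$, $g_\beta(y)\le C(y-b)$ for $y\ge b+1/\mu$, and $g_\beta(y)\le0$ for $y\le b-1/\mu$. With \eqref{three}, they give $\E[g_\beta(\xi)]\le C\Sigma$, which is \eqref{st1}. Finally,
\begin{equation}\label{st2}
\E_\mu[\xi]\ge\beta-12\Sigma-\E[|\xi|;\,\xi\le-8].
\end{equation}
This is trivial if $\beta=0$. Otherwise it follows from $\E_\mu[\xi]=b\,\PP_\mu(B)+\E_\mu[\xi;B^c]$, since $d\PP_\mu/d\PP\le1$ on $\{\xi\le0\}$. Inequalities \eqref{st1} and \eqref{st2} give the lemma.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{s5}

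\subsection{Proof of Theorem \ref{T1}}

Here $\sigma\ge1$ and $G=(1-\Phi(\hx))/\sqrt L$.

\emph{Lower bound.} Take $d\gamma=\frac v2e^{-y}dy$ in Lemma \ref{limit}, so that $W_\gamma=Z$. On $(0,\infty)$, the variable $Z+v/2$ has density
\[
\sum_{j\ge1}e^{-v/2}\frac{(v/2)^j}{j!}\frac{y^{j-1}e^{-y}}{(j-1)!}=e^{-v/2-y}\sqrt{\frac v{2y}}\;I_1(\sqrt{2vy}),
\]
where $I_1$ is the modified Bessel function. Let $\Theta(a)=\sqrt{2\pi a}\,e^{-a}I_1(a)$. The substitution $y=(\sigma+w)^2/2$ gives
\[
\PP(Z>t)=\int_{\hx}^\infty(1+rw)^{-1/2}\,\Theta\big(\sigma(\sigma+w)\big)\,d\Phi(w).
\]
For $a\ge1$, we have $\Theta(a)\ge c$ and $\Theta(a)=1+O(1/a)$. The mean excess of a standard normal variable over $\hx$ is at most $1$. By Jensen's inequality, the integral without $\Theta$ therefore lies between $(1-\Phi(\hx))(L+r)^{-1/2}$ and $G$. Thus
\begin{equation}\label{Z}
\PP(Z>t)\ge cG,\qquad\PP(Z>t)=G\,(1+O(r)).
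\end{equation}

\emph{Upper bound.} By \eqref{id}, \eqref{tilt}, \eqref{fQ} and Lemma \ref{selberg}, for $\lambda>0$ and every $U>0$,
\begin{equation}\label{four}
\PP(S_n>t)\le e^{-\hx^2/2}\Big(\frac1{2\pi\lambda}+\frac1U\Big)\int_{-U}^Ue^{-Q(u)}du.
\end{equation}
Let $\sigma_0$ be a large absolute constant. We distinguish three cases.

\emph{Case 1: $\sigma\le\sigma_0$.} Here $\rho\ge c$, and $G\ge ce^{-\hx^2/2}L^{-3/2}$ because $1+\hx\le\sigma L$. So it suffices to show that $\PP(S_n>t)\le Ce^{-\hx^2/2}L^{-3/2}$. For $\lambda\ge1/2$, this follows from \eqref{four} and \eqref{pk2} with $U=1$. For $\lambda<1/2$, it follows from $\PP(S_n>t)\le e^{-\hx^2/2}$.

\emph{Case 2: $\sigma>\sigma_0$ and $\lambda<1/\log\sigma$.} Here $xr\le2\lambda\le c_0$ and $\rho\asymp(1+x)r$. By Lemma \ref{cramer},
\[
\PP(S_n>t)\le e^{-\hx^2/2}\big(M(\hx)+Cr\big)\le\big(1-\Phi(\hx)\big)\big(1+C(1+x)r\big).
\]
Since $\sqrt L\le1+xr$, the bound follows.

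\emph{Case 3: $\sigma>\sigma_0$ and $\lambda\ge1/\log\sigma$.} Here $xr\ge\lambda$, so $\rho\asymp1/\log\sigma$. Put $\eta=\sigma^{-1/2}$ and $U=c_2\lambda\log\sigma$, where $c_2$ is a small absolute constant. We claim that
\begin{equation}\label{out}
Q(u)\ge\sigma^{1/4}\qquad\text{for }\eta/L\le|u|\le U.
\end{equation}
If $\lambda\ge1/2$ and $|u|\le1/4$, Lemma \ref{low} gives $Q(u)\ge c\sigma$. Otherwise $|u|\ge\eta/2$. Since $\lambda\log(2/\lambda)\le1$, we have
\[
(1+U)\log(2/\lambda)\le\log(2\log\sigma)+c_2\log\sigma.
\]
For small $c_2$ and large $\sigma_0$, Lemma \ref{high} then gives $Q(u)\ge\frac14\sigma^{1/2}$. This proves \eqref{out}.

Now let $|u|\le\eta/L$. If $\Delta\ge\sigma^{1/4}$, then $Q(u)\ge\sigma^{1/4}$ here too. If not, Lemma \ref{basic} with $a=\eta/L$ yields $\Psi_n''(\lambda)\ge s^2(1-C\eta)$. The inequality $1-\cos y\ge y^2/2-|y|^3/6$ then gives
\[
q(u)\ge\tfrac12\Psi_n''(\lambda)u^2-CvL^4|u|^3\ge\tfrac12s^2u^2(1-C\eta).
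\]
In both situations, by \eqref{out} and \eqref{pk2},
\[
\int_{-U}^Ue^{-Q}\le\frac{\sqrt{2\pi}}s(1+C\eta)+Ce^{-\sigma^{1/4}/2}(1+U)\frac\sigma s\le\frac{\sqrt{2\pi}}s(1+C'\eta).
\]
Insert this in \eqref{four} and recall that $\lambda s=\hx\sqrt L$. We get
\[
\PP(S_n>t)\le\frac{e^{-\hx^2/2}}{\sqrt{2\pi}\,\hx\sqrt L}\Big(1+\frac C{\log\sigma}\Big)\le G\,(1+\hx^{-2})\Big(1+\frac C{\log\sigma}\Big).
\]
As $\hx\ge\lambda\sigma\ge\sigma/\log\sigma$, the proof is complete.\qed

\subsection{Proof of Theorem \ref{T2}}

The upper bound is part of Theorem \ref{T1}. For the lower bound we construct a lattice law with span $h\asymp1/\log\sigma$ and negligible deficit. Let $\sigma$ be large, $A=6\log\sigma$ and $K=\lceil10A\rceil$.

\emph{Step 1: a quadrature formula.} We show that, for some $h\asymp1/A$, there is a positive measure $\gamma_0$ on $\{0,h,2h,\dots,A\}$ such that
\begin{equation}\label{quad}
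\int R\,d\gamma_0=\int_0^AR(y)e^{-y}dy\qquad\text{for all polynomials $R$ of degree at most $K$}.
\end{equation}
Positive quadratures with about $K^2$ equidistant nodes go back to Bernstein \cite{B37} and Wilson \cite{Wi}; we need a weighted version.

Let $T$ be the Taylor polynomial of $e^{-y}$ of degree $K$ at $0$. Since $A^K/K!\le e^{-13A}$, both $T$ and $-T'$ lie between $\frac12e^{-y}$ and $2e^{-y}$ on $[0,A]$. The $L^1$ Markov inequality \cite{HST} states that $\int_0^A|P'|\le Cm^2A^{-1}\int_0^A|P|$ for polynomials $P$ of degree $m$. Applying it to $P=RT$ and writing $R'T=(RT)'-RT'$, we find
\[
\int_0^A|R'|e^{-y}dy\le CA\int_0^A|R|e^{-y}dy.
\]
Suppose that $R\ge0$ at the nodes. On each cell, the negative part $R^-$ is at most the integral of $|R'|$ over that cell. Hence
\[
\int_0^AR^-e^{-y}dy\le he^h\int_0^A|R'|e^{-y}dy\le\frac12\int_0^A|R|e^{-y}dy,
\]
provided that $h=A/\lceil C'A^2\rceil$ with $C'$ large. So $\int_0^ARe^{-y}dy\ge0$, and Farkas' lemma gives \eqref{quad}.

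\emph{Step 2: the example.} Let $b=\int_A^\infty y^2e^{-y}dy$ and $\gamma=\frac v2(\gamma_0+bh^{-2}\delta_h)$, with any atom at $0$ deleted. Then $\int y^2d\gamma=v$. We also have $\int y^kd\gamma\le\frac12k!\,v$ for $k\ge3$. For $k\le K$, this follows from \eqref{quad} and $bh^{k-2}\le\int_A^\infty y^ke^{-y}dy$. For $k>K$, it follows from $\int y^kd\gamma_0\le A^k\le k!/2$ and $b\le2$.

Thus $W=W_\gamma$ has no normal part and lives on a translate of $h\mathbb Z$. Expanding in moments,
\begin{equation}\label{mgf}
\Psi_*(\tfrac12)-\log\E[e^{W/2}]\le\frac v2\Big(\int_A^\infty e^{-y/2}dy+2^{-K}\Big)\le2r,\qquad\Psi_*(\tfrac12)=\frac v4.
\end{equation}

\emph{Step 3: averaging.} Let $g(t)=G(t/\sigma,r)$ and $\Gamma=\sup_xP^*/G$. By Lemma \ref{limit}, $\PP(W>t)\le\Gamma g(t)$ for $t\ge0$. For $t\ge v/4$,
\[
-(\log g)'(t)\ge\hx\,\frac{d\hx}{dt}=\lambda\ge\frac16.
\]
Let $y\ge v/4$ be a point of the lattice. The function $\PP(W>t)$ is constant on $[y,y+h)$, so it is at most $\Gamma g(y+h)$ there. Therefore
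\[
\int_y^{y+h}e^{t/2}\,\PP(W>t)\,dt\le\frac\Gamma{1+ch}\int_y^{y+h}e^{t/2}g(t)\,dt.
\]
Sum over these cells, and bound the probability by $1$ to their left. By \eqref{Z},
\[
2\E[e^{W/2}]=\int_{\mathbb R}e^{t/2}\,\PP(W>t)\,dt\le Ce^{v/8}+\frac{\Gamma(1+Cr)}{1+ch}\,2\E[e^{Z/2}].
\]
Since $\E[e^{Z/2}]=e^{v/4}$, inequality \eqref{mgf} gives $\Gamma\ge(1+ch)(1-Cr)\ge1+c'/\log\sigma$.\qed

\section{Proofs of Theorem \ref{T3} and Corollary \ref{Co}}\label{s6}

\subsection{Proof of Theorem \ref{T3}}

Here $v\le1$. For $t\ge1$, we have $\hx\asymp\sqrt t$, $L\asymp\sqrt{t/v}$ and $\hx^2/2=t+v-\sqrt{v^2+2vt}$. So the theorem is equivalent to
\begin{equation}\label{reg}
P^*\asymp\begin{cases}(1+x^2)^{-1},&t<1,\\ v\sqrt t\,e^{-t},&1\le t<100/v,\\ e^{-\hx^2/2}/(vL^{3/2}),&t\ge100/v.\end{cases}
\end{equation}
In the first case, the upper bound is Cantelli's inequality. For the lower bound, take $n=1$ and a centered variable with values $t+\sigma$ and $-v/(t+\sigma)$; both have modulus at most $2$. From now on, $t\ge1$.

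\emph{Upper bounds.} We use the zero-bias identity \cite{GR}. Let
\[
K_j(y)=\E\big[|\xi_j|;\ y\text{ lies between }0\text{ and }\xi_j\big],
\]
and let $Y_0$ be independent of $S_n$ with density $v^{-1}\sum_jK_j$. For $a\ge1$, put $\chi(y)=1\wedge((y-a+1)\vee0)$. Then
\[
a\,\PP(S_n\ge a)\le\E[S_n\chi(S_n)]=\sum_j\int K_j(y)\,\E[\chi'(S_n-\xi_j+y)]\,dy.
\]
Since $\PP(\xi_j\ge-2)\ge3/4$, the last expectation is at most $\frac43\PP(S_n+y\ge a-3)$. With $Y=|Y_0|+3$, this gives
\begin{equation}\label{zb}
a\,\PP(S_n\ge a)\le2v\,\PP(S_n+Y\ge a),\qquad a\ge1.
\end{equation}

For even $k$, condition \eqref{A} gives $\E[Y_0^k]\le\frac12(k+2)k!$. If $a\ge5$, choose an even $k\in(a-5,a-3]$. On the event $\{a\le Y\le a+\sqrt a\}$, we have $e^Y\le C(e/k)^kY_0^k$. By Stirling's formula, and trivially for $a<5$,
\begin{equation}\label{Y}
\E[e^Y;\,a\le Y\le a+\sqrt a]\le Ca^{3/2},\qquad\text{and hence}\qquad\PP(Y\ge a)\le Ca^{3/2}e^{-a},\qquad a\ge1.
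\end{equation}
Let $b,\ell\ge1$ and $\mu=1-1/\ell$. Conditioning on $S_n$ and using the second bound in \eqref{Y} with $a=b\vee(t-S_n)$, we get
\begin{equation}\label{one}
\PP(S_n+Y\ge t,\ Y\ge b)\le Ce^{-\mu t+\Psi_*(\mu)}\sup_{a\ge b}a^{3/2}e^{-a/\ell}.
\end{equation}
For $t<100/v$, take $b=1$ and $\ell=t$. Then $\Psi_*(\mu)\le50$, and \eqref{zb} gives the second upper bound in \eqref{reg}.

Now let $t\ge100/v$ and $N=vL$. Then $L\ge N\ge14$ and $t\asymp vL^2$. Apply \eqref{zb} with $a=t$, and then again with $a=t-Y$ on the event $\{Y\le t/2\}$. If $Y'$ is an independent copy of $Y$,
\begin{equation}\label{two}
\PP(S_n\ge t)\le\frac{2v}t\,\PP(S_n+Y\ge t,\ Y\ge t/2)+\frac{8v^2}{t^2}\,\PP(S_n+Y+Y'\ge t).
\end{equation}
By \eqref{one} with $\ell=L$, the first term is at most $Ce^{-\hx^2/2}L^{-1/2}e^{-cN}\le Ce^{-\hx^2/2}/(vL^{3/2})$.

For the second term, let $\kappa(dy)=e^{\lambda y}\,\PP(Y\in dy)$. Cover $[3,\infty)$ by consecutive blocks $[a,a+\sqrt a)$. By \eqref{Y}, such a block has $\kappa$-mass at most $Cae^{-a/L}$ times its length. It follows that $\kappa(\mathbb R)\le CL^2$, and that $\kappa(I)\le CL^{3/2}$ for each interval $I$ of length $\sqrt L$. Since $1/\sigma\le\sqrt L$,
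\[
\int_{-\sigma}^\sigma|\widehat\kappa|^2\le C\int_{\mathbb R}e^{-u^2/(2v)}|\widehat\kappa(u)|^2du\le C\sigma\iint e^{-v(y-y')^2/2}\kappa(dy)\kappa(dy')\le C\sigma L^{7/2}=\frac{CNL^4}s.
\]
Apply Lemma \ref{selberg}, with $U=\sigma/8$, to the convolution of $\kappa*\kappa$ with the law of $S_n$ under $\PP_\lambda$. Use \eqref{pk1} and $|\widehat\kappa|\le CL^2$ where $Q<c_1N$, and the last display elsewhere. This gives
\[
\PP(S_n+Y+Y'\ge t)\le\frac{Ce^{-\hx^2/2}}\sigma\int_{-\sigma/8}^{\sigma/8}|\widehat\kappa|^2e^{-Q}\le\frac{Ce^{-\hx^2/2}L^4}{\sigma s}\big(1+Ne^{-c_1N}\big).
\]
As $\sigma s=vL^{3/2}$, the second term in \eqref{two} also has the required order.

\emph{Lower bounds.} For $1\le t<100/v$, let $a=t+2$ and $\gamma=cv\sqrt a\,e^{-a}\delta_a$. Since $e^{-a}a^k/k!\le C/\sqrt a$ for all $k$, Lemma \ref{limit} applies when $c$ is small, and $\int y\,d\gamma\le1$. One jump and a nonnegative normal part imply $W_\gamma>t$. Hence $P^*\ge cv\sqrt t\,e^{-t}$.

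For $t\ge100/v$, let $T=t+1$, $m=\lfloor T\sigma\rfloor$ and $h=T/m\in[1/\sigma,2/\sigma]$. Let $a=\eta/h^2$ with a small absolute constant $\eta$, and set
\[
\gamma=\frac{vh}2\sum_{j\ge1}e^{-jh}(1-e^{-ajh})\,\delta_{jh}.
\]
With $u_l=2\pi l/h$, Poisson summation gives, for $k\ge2$,
\[
\frac2{v\,k!}\int y^kd\gamma=\sum_{l\in\mathbb Z}\big[(1+iu_l)^{-k-1}-(1+a+iu_l)^{-k-1}\big].
\]
The term $l=0$ equals $1-(1+a)^{-k-1}$. Put $k'=k+2$ and recall that $h\ge1$. The other terms contribute at most
\[
ak'\sum_{l\ne0}(1+u_l^2)^{-k'/2}\le ak'e^{-k'/(8h^2)}\,\frac h{2\pi}\int_{\mathbb R}(1+u^2)^{-k'/4}du\le C\eta\frac{\sqrt{k'}}h\,e^{-k'/(8h^2)}.
\]
For small $\eta$, this is at most $e^{-ak'}\le(1+a)^{-k-1}$. So Lemma \ref{limit} applies.

Both $\gamma(\mathbb R)$ and $\int y\,d\gamma$ are at most $1/2$. Hence $W_\gamma>t$ whenever the jumps add up to $T$ and the normal part is nonnegative. Therefore
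\[
P^*\ge ce^{-T}\sum_{j\ge1}\frac{(vh/2)^j}{j!}\binom{m-1}{j-1}A_j.
\]
Here $A_j$ is the mean of $\prod_{i=1}^j(1-e^{-ahm_i})$ over a uniformly chosen composition $m=m_1+\dots+m_j$ into positive integers.

Let $J=\sqrt{2vT}\ge14$ and $2\le j\le J$. Since $J^2\le4m$, we have $\binom{m-1}{j-1}\ge cm^{j-1}/(j-1)!$. Each $m_i$ takes any given value with probability at most $j/m$. By Jensen's inequality,
\[
-\log A_j\le\frac{j^2}m\sum_{l\ge1}|\log(1-e^{-ahl})|\le\frac{2J^2}{mah}=\frac{4vh^2}\eta\le\frac{16}\eta.
\]
Keeping only the terms with $|j-J/2|\le\sqrt J$ and using Stirling's formula, we obtain
\[
P^*\ge\frac{che^{-T}}T\sum_{|j-J/2|\le\sqrt J}j\Big(\frac{(J/2)^j}{j!}\Big)^2\ge\frac{ch\sqrt J}T\,e^{J-T}.
\]
Finally, $J-T\ge-\hx^2/2-1$ and $h\sqrt J/T\asymp1/(vL^{3/2})$. This proves \eqref{reg}.\qed

\subsection{Proof of Corollary \ref{Co}}

Inequality \eqref{univ} follows from Theorem \ref{T1} for $r\le1$, and from Theorem \ref{T3} and $F\le1$ for $r\ge1$.

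For \eqref{quant}, choose $x$ such that $x\sigma=\sigma y+y^2/2+C_1$. By \eqref{id}, $\hx-y\ge C_1/(\sigma+\hx)$. The normal hazard rate at $w\ge0$ is at least $c(1+w)$, so
\[
\log\frac{1-\Phi(y)}{1-\Phi(\hx)}\ge c\int_y^{\hx}(1+w)\,dw\ge\frac{cC_1}2\,\frac{1+\hx}{\sigma+\hx}\ge c'C_1\big(1\wedge(1+x)r\big).
\]
For large $C_1$, this absorbs the bracket in \eqref{univ}.\qed

\section{Proof of Theorem \ref{T4}}\label{s7}

By Lemma \ref{cramer}, we may assume that $c_0\le xr<1/4$. Then $M(x)\le Cr$, and $\lambda\ge\lambda_0$ for an absolute constant $\lambda_0>0$. It suffices to prove that
\begin{equation}\label{goal}
\PP(S_n>t)\le\frac{Cr}{\sqrt{1-4xr}}\,H(x).
\end{equation}
Let $\Lambda$ be the set of $\mu\ge\lambda$ that are interior to the domain of $\Psi_n$ and satisfy $\Psi_n'(\mu)\le t$. By Lemma \ref{basic}, it contains $\lambda$. By convexity and left-continuity of $\Psi_n$, we have $H(x)=\inf_{\mu\in\Lambda}e^{-\mu t+\Psi_n(\mu)}$.

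Fix $\mu\in\Lambda$ and apply Lemma \ref{stab} to each $\xi_j$, writing $\Sigma_j$ for the corresponding quantity. Condition \eqref{A} with $k=4$ gives
\[
24v\le\sum_j\E[36\xi_j^2-\xi_j^4]\le96t+C\sum_j\Sigma_j,\qquad\text{so that}\qquad\sum_j\Sigma_j\ge cv(1-4xr).
\]
Let $\xi_j'$ be an independent copy of $\xi_j$ under $\PP_\mu$. Esseen's concentration inequality \cite{Es} states that
\[
\sup_a\PP_\mu(a\le S_n\le a+1/\mu)\le C\Big(\sum_j\E_\mu\big[1\wedge\mu^2(\xi_j-\xi_j')^2\big]\Big)^{-1/2}.
\]
The $j$th term of the last sum is at least $\Sigma_j$. Splitting $(t,\infty)$ into intervals of length $1/\mu$, we see that the expectation in \eqref{tilt} is at most $Cr/\sqrt{1-4xr}$. Taking the infimum over $\mu\in\Lambda$ proves \eqref{goal}.

For optimality, let $\PP(\xi_i=2)=2/3$ and $\PP(\xi_i=-4)=1/3$. Then $\E[\xi_i^2]=8$, $\E|\xi_i|^3=80/3$ and $\E[\xi_i^4]=96$. Since $\E[\xi_i^3]=-16$ and $|\xi_i|\le4$, condition \eqref{B} holds with $\eps=1$, and $r=1/\sqrt{8n}$. Let $0\le j=o(n)$, and let $x\sigma$ increase to $2n-6j$. Then $1-4xr\to3j/n$ and $M(x)=O(n^{-1/2})$. The Chernoff bound for the binomial law and Stirling's formula give
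\[
\lim\frac{\PP(S_n>x\sigma)}{H(x)}\ge\binom nj\Big(\frac jn\Big)^j\Big(1-\frac jn\Big)^{n-j}\ge\frac c{\sqrt{1+j}}.
\]
For $j=0$, the remainder in \eqref{eq} thus stays bounded away from $0$ while $r\to0$. For $j\ge1$, it has the same order as $\lim r/\sqrt{1-4xr}=1/\sqrt{24j}$.\qed

\end{document}
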